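\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sBb}{\overline{\mathcal{B}}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Vb}{\overline{V}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Cone}{Cone}
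\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{Global $+$-regularity of smooth Fano schemes over the Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $X$ be a smooth Fano scheme of relative dimension $n$ over $W(k)$.
We prove that $X$ is globally $+$-regular if $n\le 3$ or $n\le p$.
We also construct such schemes that are not globally $+$-regular for every $n\ge\min\{2p,\,p+2\sqrt p\}$.
Thus global $+$-regularity holds in all residue characteristics exactly when $n\le3$, and the bound $n\le p$ is asymptotically optimal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In this paper $k$ is an algebraically closed field of characteristic $p>0$, and $W=W(k)$.
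A \emph{smooth Fano scheme of dimension $n$} over a DVR is a smooth projective scheme with geometrically connected fibers of dimension $n\ge1$ and ample anticanonical sheaf.

A normal integral scheme is globally $+$-regular if its structure sheaf is a direct summand of that of each finite cover.
The notion comes from the minimal model program in mixed characteristic \cite{BMP,TY}, where it replaces global $F$-regularity and supplies vanishing theorems.
Its model in characteristic zero is the class of log Fano varieties.
It is therefore a basic problem to decide for which $n$ and $p$ all smooth Fano schemes of dimension $n$ over $W$ are globally $+$-regular.

Yoshikawa settled the case $n=2$ for all $p$ by means of quasi-$F$-splitting \cite[Theorem~6.4]{Yos25}.
Onuki \cite{Onu} treated regular models of del Pezzo surfaces with reduced closed fiber for $p>2$, and his criterion covers every smooth Fano scheme over $W$ with quasi-$F$-split closed fiber.
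A smooth Fano threefold over $k$ is quasi-$F$-split if its Picard number or index exceeds one \cite{KT}, or if $p>5$ \cite{Tan26}.
In small characteristic, however, there are smooth Fano threefolds that are not quasi-$F$-split (see the introduction of \cite{KT}).
In arbitrary dimension, Yoshikawa proved global $+$-regularity for smooth Fano weighted hypersurfaces of degree $d$ when $p\ge n$ and $p\nmid d$ \cite[Theorem~B]{Yos26}, and deduced it for threefold hypersurfaces when $p>3$ \cite[Corollary~3.8]{Yos26}.

We settle the three-dimensional case, and we prove Yoshikawa's bound for all smooth Fano schemes.

\begin{maintheorem}\label{main:regular}
Let $X$ be a smooth Fano scheme of dimension $n$ over $W$.
If $n\le3$ or $n\le p$, then $X$ is globally $+$-regular.
\end{maintheorem}

Together with \cite[Corollary~6.12]{BMP}, this gives $H^i(X,\omega_X\otimes L)=0$ for $i>0$ and every big and semiample line bundle $L$ on such an $X$.
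The next theorem limits how far Theorem~\ref{main:regular} can be improved.

\begin{maintheorem}\label{main:examples}
For every $p$ and every integer $n\ge\min\{2p,\,p+2\sqrt p\}$, there is a smooth Fano scheme of dimension $n$ over $W$ that is not globally $+$-regular.
It can be chosen to be a product of globally $+$-regular smooth Fano schemes.
\end{maintheorem}

The smallest example is the product of two Fermat cubic surfaces for $p=2$.
Consequently, \emph{all smooth Fano schemes of dimension $n$ over $W$ are globally $+$-regular for every $p$ if and only if $n\le 3$}.
For fixed $p$, the least dimension of a counterexample is $p+O(\sqrt p)$.
It is $4$ when $p=2$; we do not determine its exact value when $p$ is odd.

The case $n\le p$ of Theorem~\ref{main:regular} is part of a result that allows ramification.

\begin{maintheorem}\label{main:ramified}
Let $V$ be a complete DVR of characteristic zero with residue field $k$ and absolute ramification index $e$.
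Let $X$ be a smooth Fano scheme of dimension $n$ over $V$ such that
\begin{equation}\label{eq:AN}
H^i(X_k,\Omega^j_{X_k}\otimes\omega_{X_k})=0\quad\text{whenever } i+j=n-1.
\end{equation}
If $e(n-1)<p$, then $X$ is globally $+$-regular.
\end{maintheorem}

Condition \eqref{eq:AN} always holds for $n=3$ by \cite{KT}.
For the Fermat hypersurface of degree $p+1$ in $\PP^{p+1}_V$, the inequality $e(n-1)<p$ is also necessary (Corollary~\ref{cor:ramified-example}).

\subsection{Idea of the proofs}
Let $\eta$ generate $H^n(X,\omega_X)$.
Over $W$, global $+$-regularity means that $\eta$ stays nonzero modulo $p$ on the absolute integral closure $X^+$.
We follow $\eta$ along a sequence of Frobenius maps
\[
H_0\xrightarrow{F}H_1\xrightarrow{F}H_2\xrightarrow{F}\cdots
\]
between prismatic cohomology groups twisted by $\omega_X^{p^r}$.
These are modules over a valuation ring of characteristic $p$ in which an element $t$ corresponds to $p$.
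For large $r$, no nonzero class in $H_r$ dies on $X^+$.
The Nygaard filtration shows that the kernel of each $F$ is killed by $t^{(n-1)/p}$; the exponent is $n-1$ and not $n$ because positive powers of $\omega_X$ have no sections.
Hence a class of $H_0$ that dies on $X^+$ is killed by a power of $t$ whose exponent is a partial sum of $\sum_{i\ge1}(n-1)p^{-i}$.
This proves Theorem~\ref{main:ramified}.

For threefolds with $p=2$ this estimate is too weak, and we use the classification of Fano threefolds.
We improve the estimate at all steps if the closed fiber is an intersection of quadrics, and at all but the first one or two steps for four families of weighted complete intersections.
For those families we compute the first steps directly in a prismatic envelope.

For Theorem~\ref{main:examples}, we show that the class $\eta$ of a suitable hypersurface becomes divisible by a fractional power of $p$ on a finite cover.
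These exponents add in products.

Descending injectivity from high powers of $\omega_X$ with the help of Bhatt's vanishing theorem is the pattern of the proof of \cite[Theorem~3.4]{Onu}, which uses Witt vector sheaves and builds on \cite{Yos25}.
Prismatic cohomology was applied to $X^+$ by Bhatt \cite{Bha}, and our kernel estimate is a twisted form of the bound on the height of Frobenius in \cite[Section~15]{BS}; see also \cite{GL}.
The computations for hypersurfaces are related to the splitting-order sequences used in \cite{Yos26} and to the work on plus-pure thresholds and diagonal hypersurfaces in \cite{CPQ,Yam}.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects the results we quote.
Section~\ref{sec:frob} contains the estimate for the Frobenius maps and the proof of Theorem~\ref{main:ramified}.
In Section~\ref{sec:ci} we compute these maps for complete intersections.
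The finite covers behind Theorem~\ref{main:examples} are constructed in Section~\ref{sec:hyp}.
In Section~\ref{sec:main} we treat threefolds with $p=2$ and prove Theorems~\ref{main:regular} and~\ref{main:examples}.

\section{Preliminaries}\label{sec:prelim}
The following notation is used throughout.
\begin{itemize}
\item $(V,\fm)$ is a complete DVR of characteristic zero with residue field $k$, uniformizer $\pi$ and absolute ramification index $e$. Its integral closure in an algebraic closure of its fraction field is $\Vb$, and $\sO_C$ is the $p$-adic completion of $\Vb$.
\item $X$ is a smooth Fano scheme of dimension $n$ over $V$. We write $\Omega^j=\Omega^j_{X/V}$ and $\omega=\Omega^n$, and use the same symbols for their pullbacks. We fix a generator $\eta$ of $H^n(X,\omega)\simeq V$.
\item $X^+$ is the normalization of $X$ in an algebraic closure of its function field. It is a scheme over $\Vb$.
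\item For a scheme $Y$ and a global function $a$, the closed subscheme defined by $a$ is $Y/a$. We put $\Xb=X\otimes_V\sO_C/p$.
\item $H^i_\fm(Y,-)$ denotes $H^iR\Gamma_\fm R\Gamma(Y,-)$.
\end{itemize}
If $E$ is a vector bundle on $X$ and $H^i(X_k,E)=0$, then $H^i(\Xb,E)=0$.
Indeed, $V/p$ is an iterated extension of copies of $k$, and $\sO_C/p$ is flat over $V/p$.

\subsection{Global $+$-regularity}
\begin{definition}[\cite{BMP,TY}]
The scheme $X$ is \emph{globally $+$-regular} if $\sO_X\to\nu_*\sO_Y$ has an $\sO_X$-linear retraction for each finite surjective morphism $\nu\colon Y\to X$ with $Y$ normal and integral.
\end{definition}

\begin{theorem}[{\cite[Theorem~6.28]{Bha}, \cite[Section~3]{BMP}}]\label{thm:Bhatt}
We have $H^i_\fm(X^+,\omega^m)=0$ for $i\le n$ and $m\ge1$.
\end{theorem}

Let $a\in\Vb$ be a nonzero nonunit and let $m\geq1$.
The long exact sequence for multiplication by $a$ then gives
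\begin{equation}\label{eq:Bhatt}
H^{n-1}(X^+/a,\omega^m)=0,\qquad
H^n(X^+/a,\omega^m)\hookrightarrow H^{n+1}_\fm(X^+,\omega^m).
\end{equation}

\begin{lemma}\label{lem:socle}
If $X$ is not globally $+$-regular, then $\pi^{e-1}\eta$ maps to zero in $H^n(X^+/p,\omega)$.
\end{lemma}

\begin{proof}
Choose a finite cover $\nu\colon Y\to X$, dominated by $X^+$, for which there is no retraction.
The evaluation map $\Hom(\nu_*\sO_Y,\sO_X)\to V$ is not surjective.
By Grothendieck duality and local duality, it is the Matlis dual of
\[
H^1_\fm(V)\,\eta=H^{n+1}_\fm(X,\omega)\longrightarrow H^{n+1}_\fm(Y,\omega).
\]
This map therefore kills the socle, and so does the map to $H^{n+1}_\fm(X^+,\omega)$.
The socle is generated by the image of $\pi^{e-1}\eta\in H^n(X/p,\omega)$ under the connecting map.
Now apply the injection in \eqref{eq:Bhatt} with $a=p$.
\end{proof}

\begin{lemma}\label{lem:large-twist}
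For all $m\gg0$, the map $H^n(\Xb,\omega^m)\to H^n(X^+/p,\omega^m)$ is injective.
\end{lemma}

\begin{proof}
Let $R_k$ be the anticanonical ring of $X_k$ and $\mathfrak n$ its irrelevant ideal.
Since $R_k$ is regular away from $\mathfrak n$, a power of $\mathfrak n$ consists of test elements \cite{HH}.
The tight closure of zero in the Artinian module $H^{n+1}_{\mathfrak n}(R_k)$ thus has finite length.
It contains every class that vanishes in a module-finite extension domain \cite{Smi}.
Hence there is $m_0$ such that
\[
H^n(X_k,\omega^m)\to H^n(Z,\omega^m)
\]
is injective for all $m\ge m_0$ and all finite surjections $Z\to X_k$ from integral schemes.
By a limit argument, ``finite'' may be replaced by ``integral''.

Let $m\ge m_0$, and let $V'\subset\Vb$ be a DVR finite over $V$, with uniformizer $\pi'$.
The morphism $X^+/\pi'\to X_k$ is integral and surjective, so some integral closed subscheme of $X^+/\pi'$ surjects onto $X_k$.
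It follows that
\[
H^n(X_{V'}/\pi'^{\,i},\omega^m)\to H^n(X^+/\pi'^{\,i},\omega^m)
\]
is injective for $i=1$.
As $H^{n-1}(X^+/\pi',\omega^m)=0$ by \eqref{eq:Bhatt}, induction and a diagram chase give injectivity for every $i$.
Take $i$ with $(\pi'^{\,i})=(p)$ and pass to the colimit over $V'$.
\end{proof}

We also need the following criterion, which we state only for smooth schemes.

\begin{theorem}[{\cite[Theorem~3.4]{Onu}, \cite[Proposition~4.6]{Yos25}}]\label{thm:Onuki}
If $V=W$ and $X_k$ is quasi-$F$-split, then $X$ is globally $+$-regular.
\end{theorem}

\subsection{Prismatic cohomology}
Let $t=p^\flat\in\sO_C^\flat$, so that $\sO_C^\flat/t=\sO_C/p$.
Choose compatible powers $t^a$ for rational $a\ge0$.
Put $A=W(\sO_C^\flat)$ and $\xi=p-[t]$; then $(A,(\xi))$ is a perfect prism with $A/\xi=\sO_C$.

Let $\mathfrak X$ be the $p$-adic completion of $X\otimes_V\sO_C$.
Let $\sS$ be the site whose objects are the $\sO_C$-morphisms $\Spf S\to\mathfrak X$, where $S$ is quasiregular semiperfectoid and quasisyntomic over $\sO_C$, with the quasisyntomic topology \cite[Section~4]{BMS}.
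For an open subset $U\subset X$, write $\sS_U$ for the corresponding site of $U$.
The initial prism $\Delta_S$ of $S$ defines sheaves of rings
\[
\sB\colon S\mapsto\Delta_S/p,\qquad \sBb=\sB/t.
\]
We write $\varphi\colon\sB\to\sB$ for the $p$-th power map.
The next theorem is the reduction modulo $p$ of the Hodge--Tate comparison and of the basic properties of the Nygaard filtration.
Breuil--Kisin twists are trivialized by $\xi$, and Frobenius twists are omitted because $A$ is perfect.

\begin{theorem}[{\cite[Section~7 and Theorems~6.3, 12.2, 15.2, 15.3]{BS}, \cite[Section~5.2]{BL}}]\label{thm:prism}
\leavevmode
\begin{enumerate}
\item The sheaf $\sB$ is $t$-torsion free, and $\sBb$ is an algebra over $\sO/p\colon S\mapsto S/p$. If $S$ is perfectoid, then $\sB(S)=S^\flat$ and $\sBb(S)=S/p$.
\item There is a filtration $\sO/p=\Fil_0\subset\Fil_1\subset\cdots\subset\sBb$ by $\sO/p$-submodules. For a line bundle $L$ on $X$ we have $R\Gamma(\sS,\Fil_0\otimes L)=R\Gamma(\Xb,L)$, and $R\Gamma(\sS,(\sBb/\Fil_j)\otimes L)$ has a finite filtration with graded pieces
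\[
R\Gamma(\Xb,\Omega^a\otimes L)[-a]\qquad(j<a\le n).
\]
\item There are ideals $\sB=\sN^0\supset\sN^1\supset\cdots$ with $\varphi(\sN^j)\subset t^j\sB$, such that $t^{-j}\varphi$ induces an isomorphism $\sN^j/\sN^{j+1}\simeq\Fil_j$.
\item For affine $U\subset X$, the map $\varphi\colon R\Gamma(\sS_U,\sN^n)\to R\Gamma(\sS_U,t^n\sB)$ is an isomorphism.
\end{enumerate}
\end{theorem}

Regarding (4), recall that the Nygaard filtration is complete in the smooth case, and that the map is an isomorphism on graded pieces by (2) and (3) applied to $U$.

\subsection{Local cohomology of complete intersections}\label{subsec:koszul}
Let $x=(x_1,\dots,x_N)$ and $f=(f_1,\dots,f_c)$ be two regular sequences in a ring $P$.
The Koszul complex of $f$ identifies $H^{N-c}_{(x)}(P/(f))$ with the annihilator of $(f)$ in $H^N_{(x)}(P)$.
A class $[b/(x_1\cdots x_N)]\in H^N_{(x)}(P)$ is zero if and only if $b\in(x)$.

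Let $\psi\colon P\to T$ be a ring map such that $\psi(x)$ is a regular sequence, and suppose that $\psi(f_j)=u_jg_j$ for a regular sequence $g_1,\dots,g_c$ in $T$.
Comparing Koszul complexes shows that the map $H^{N-c}_{(x)}(P/(f))\to H^{N-c}_{(\psi(x))}(T/(g))$ is given by
\begin{equation}\label{eq:koszul}
\left[\frac{b}{x_1\cdots x_N}\right]\longmapsto
\left[\frac{u_1\cdots u_c\,\psi(b)}{\psi(x_1)\cdots\psi(x_N)}\right].
\end{equation}

\subsection{Fano threefolds over fields}
The genus $g$ of a smooth Fano threefold $Z$ over $k$ is defined by $(-K_Z)^3=2g-2$.

\begin{theorem}\label{thm:threefolds}
Let $Z$ be a smooth Fano threefold over $k$.
\begin{enumerate}
\item \textup{\cite[Theorem~B]{KT}} We have $H^i(Z,\Omega^j_Z\otimes L^{-1})=0$ for $L$ ample and $i+j<3$.
\item \textup{\cite[Theorem~E]{KT}} If the Picard number or the index of $Z$ exceeds one, then $Z$ is quasi-$F$-split.
\item \textup{\cite[Theorems~1.1 and~1.2]{Tan23}} Suppose that the Picard number and the index are one. If $-K_Z$ is not very ample, then $|-K_Z|$ defines a double cover of $\PP^3$ or of a smooth quadric in $\PP^4$. If $-K_Z$ is very ample and $g\ge5$, then the closed subscheme $Z\subset\PP^{g+1}$ is an intersection of quadrics.
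\end{enumerate}
\end{theorem}

\section{Prismatic Frobenius and global $+$-regularity}\label{sec:frob}
The aim of this section is Theorem~\ref{thm:descent}, which bounds the annihilator of a class that dies on $X^+$.

\begin{notation}\label{nota:frob}
For $r\ge0$ and $q=p^r$, raising to the $q$-th power gives a ring map $\sBb\to\sB/t^q$.
Let $\sL_r$ be the invertible $\sB/t^q$-module obtained from $\omega$ by base change along $\sO/p\to\sBb\to\sB/t^q$, and put
\[
H_r=H^n(\sS,\sL_r).
\]
Then $\sL_0=\sBb\otimes\omega$, and $t^i\sL_r/t^{i+1}\sL_r\simeq\sBb\otimes\omega^q$ for $0\le i<q$.
The map $\varphi$ induces additive maps $\sL_r\to\sL_{r+1}$ and
\[
F\colon H_r\to H_{r+1},\qquad F(bz)=b^pF(z)\quad(b\in\sO_C^\flat).
\]
The image of $\eta$ in $H_0$ is again denoted by $\eta$.

For $m\ge1$, let $\ell(m)$ be the least integer $\ell\ge0$ such that
\[
H^i(X_k,\Omega^j\otimes\omega^m)=0\quad\text{whenever } j>\ell\text{ and } i+j\le n.
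\]
Since $H^0(X_k,\omega^{m+1})=0$, we have $\ell(m)\le n-1$.
Serre duality and Serre vanishing give $\ell(m)=0$ for $m\gg0$.
Thus
\[
\gamma_r=\sum_{i\ge1}\frac{\ell(p^{r+i})}{p^i}
\]
is a finite sum.
\end{notation}

\begin{proposition}\label{prop:kernel}
The kernel of $F\colon H_r\to H_{r+1}$ is annihilated by $t^{\ell(p^{r+1})/p}$.
\end{proposition}

\begin{proof}
Put $q=p^r$ and $\ell=\ell(pq)$.
Let $\varphi_*$ denote restriction of scalars along $\varphi$, and consider the complexes of $\sB$-modules
\[
\sC_j=\Cone\bigl(\sN^j\xrightarrow{\varphi}\varphi_*(t^j\sB)\bigr)\otimes^L_{\sB}\sL_r,
\qquad
\mathcal G_j=\varphi_*(\sBb/\Fil_j)\otimes^L_{\sB}\sL_r.
\]
Over an open set on which $\omega$ is trivial, the functor $-\otimes^L_\sB\sL_r$ takes a complex to the cone of multiplication by $t^q$ on it.
In particular $\varphi_*\sB\otimes^L_\sB\sL_r=\varphi_*\sL_{r+1}$, and $\sC_0$ is the cone of $\sL_r\to\varphi_*\sL_{r+1}$.
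The kernel of $F$ is therefore a quotient of the $\sO_C^\flat$-module $H^{n-1}(\sS,\sC_0)$.

Theorem~\ref{thm:prism}(3) gives exact triangles
\begin{equation}\label{eq:triangle}
\sC_{j+1}\to\sC_j\to\mathcal G_j.
\end{equation}
By Theorem~\ref{thm:prism}(4), $R\Gamma(\sS_U,\sC_n)=0$ for each affine $U$ on which $\omega$ is trivial.
Hence $R\Gamma(\sS,\sC_n)=0$.

The element $t^{1/p}$ acts on $\varphi_*(\sBb/\Fil_j)$ as multiplication by $t$, that is, as zero.
So $t^{1/p}$ annihilates $H^{n-1}(\sS,\mathcal G_j)$.
Since $t^q$ also acts as zero, the cohomology sheaves of $\mathcal G_j$ lie in degrees $-1$ and $0$, and each is isomorphic to $(\sBb/\Fil_j)\otimes\omega^{pq}$ as an abelian sheaf.
By Theorem~\ref{thm:prism}(2), the group $H^{n-1}(\sS,\mathcal G_j)$ is an iterated extension of subquotients of
\[
H^i(\Xb,\Omega^a\otimes\omega^{pq}),\qquad a>j,\quad i+a\in\{n-1,n\}.
\]
These groups vanish when $j\ge\ell$.

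Descending from $j=n$ in \eqref{eq:triangle}, we first obtain $H^{n-1}(\sS,\sC_\ell)=0$.
Each of the remaining $\ell$ steps costs a factor $t^{1/p}$.
Thus $t^{\ell/p}$ annihilates $H^{n-1}(\sS,\sC_0)$.
\end{proof}

To compare $H_r$ with $X^+$, choose a finite affine cover $\{U_i\}$ of $X$ such that each $U_i$ meets $X_k$ and trivializes $\omega$.
For an intersection $U$ of members of the cover, let $S_U$ be the $p$-adic completion of the ring of functions on the preimage of $U$ in $X^+$.
That ring is an absolutely integrally closed domain, so $S_U$ is a $p$-torsion free perfectoid $\sO_C$-algebra and defines an object of $\sS$.
Let $K_r$ be the \v Cech complex of $U\mapsto\sL_r(S_U)$.
Evaluation on the objects $S_U$ gives maps
\[
\rho_r\colon H_r\to H^n(K_r)
\]
that commute with Frobenius.
By Theorem~\ref{thm:prism}(1), the complex $t^iK_r/t^{i+1}K_r$ computes $R\Gamma(X^+/p,\omega^{q})$ for $0\le i<q=p^r$.
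The composite $H^n(\Xb,\omega)\to H_0\to H^n(K_0)=H^n(X^+/p,\omega)$ is the pullback map.

\begin{lemma}\label{lem:injective}
The map $\rho_r$ is injective for $r\gg0$.
\end{lemma}

\begin{proof}
Take $q=p^r$ so large that $\ell(q)=0$ and Lemma~\ref{lem:large-twist} applies with $m=q$.
By Theorem~\ref{thm:prism}(2), the first map in
\[
H^n(\Xb,\omega^q)\to H^n(\sS,\sBb\otimes\omega^q)\to H^n(X^+/p,\omega^q)
\]
is surjective.
The composite is injective, and hence so is the second map.
For $0\le i<q$ there is a commutative diagram with exact rows
\[
\begin{array}{ccccccc}
&&H^n(\sS,t^{i+1}\sL_r)&\to&H^n(\sS,t^i\sL_r)&\to&H^n(\sS,\sBb\otimes\omega^q)\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&H^n(t^{i+1}K_r)&\to&H^n(t^iK_r)&\to&H^n(X^+/p,\omega^q),
\end{array}
\]
where the zero comes from \eqref{eq:Bhatt}.
Since $t^q\sL_r=0$, descending induction on $i$ shows that the middle arrow is injective for all $i$.
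\end{proof}

\begin{theorem}\label{thm:descent}
If $z\in H_0$ and $\rho_0(z)=0$, then $t^{\gamma_r}F^r(z)=0$ in $H_r$ for every $r\ge0$.
In particular, if $X$ is not globally $+$-regular, then
\[
t^{\gamma_r}F^r\bigl(t^{1-1/e}\eta\bigr)=0\quad\text{for every } r\ge0.
\]
\end{theorem}

\begin{proof}
We have $\rho_r(F^r(z))=0$ for all $r$, so $F^r(z)=0$ for $r\gg0$ by Lemma~\ref{lem:injective}.
Suppose that the assertion holds for $r+1$.
Then
\[
F\bigl(t^{\gamma_{r+1}/p}F^r(z)\bigr)=t^{\gamma_{r+1}}F^{r+1}(z)=0.
\]
Since $\gamma_r=(\ell(p^{r+1})+\gamma_{r+1})/p$, Proposition~\ref{prop:kernel} gives the assertion for $r$.
The last statement follows from Lemma~\ref{lem:socle}, because $\pi^{e-1}$ and $t^{1-1/e}$ generate the same ideal of $\sO_C/p=\sO_C^\flat/t$.
\end{proof}

\begin{corollary}\label{cor:criterion}
If \eqref{eq:AN} holds and $e\gamma_0<1$, then $X$ is globally $+$-regular.
\end{corollary}

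\begin{proof}
By \eqref{eq:AN} and Theorem~\ref{thm:prism}(2), we have $H^{n-1}(\sS,(\sBb/\Fil_0)\otimes\omega)=0$.
So $H^n(\Xb,\omega)=(\sO_C^\flat/t)\,\eta$ injects into $H_0$, and $t^a\eta\ne0$ in $H_0$ for $a<1$.
Apply Theorem~\ref{thm:descent} with $r=0$, noting that $\gamma_0+1-1/e<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:ramified}]
If $n=1$, then $\gamma_0=0$.
If $n\ge2$, then $\gamma_0<(n-1)/(p-1)$, since the sum defining $\gamma_0$ is finite and $\ell(p^i)\le n-1$.
In both cases $e(n-1)\le p-1$ implies $e\gamma_0<1$, and Corollary~\ref{cor:criterion} applies.
\end{proof}

\section{Complete intersections in mixed characteristic}\label{sec:ci}
We give a Fedder-type test for the nonvanishing of $t^aF^r(\eta)$.

\begin{notation}\label{nota:ci}
Suppose that $V=W$ and that the anticanonical ring of $X$ has the form
\[
R=W[x_1,\dots,x_N]/(f_1,\dots,f_c),
\]
where the $x_i$ and $f_j$ are homogeneous of positive degree and $f_1,\dots,f_c$ is a regular sequence modulo $p$.
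Then $N-c=n+1$.
The nonzero graded piece of $H^{n+1}_{(x)}(R)$ of highest degree is $H^n(X,\omega)$, so we may take $\eta=[1/(x_1\cdots x_N)]$ in the notation of Subsection~\ref{subsec:koszul}.

Make $P=A[x_1^{1/p^\infty},\dots,x_N^{1/p^\infty}]$ a $\delta$-$A$-algebra by setting $\delta(x_i^{1/p^m})=0$, and view $f_j$ in $P$ through the canonical map $W\to A$.
The free $\delta$-$P$-algebra $P\{y_1,\dots,y_c\}$ is the polynomial ring over $P$ in the variables $\delta^my_j$ for $m\ge0$.
Fix $q=p^r$ and put
\begin{gather*}
g_j=f_j-\xi y_j,\qquad
\Lambda=(\sO_C^\flat/t^q)[x_1^{1/p^\infty},\dots,x_N^{1/p^\infty}],\\
T=\bigl(P\{y_1,\dots,y_c\}\otimes_P\Lambda\bigr)\big/\bigl(\delta^mg_j: m\ge1,\ 1\le j\le c\bigr).
\end{gather*}
The elements $g_j$ themselves are not among the relations. In $T$ we have $g_j=f_j+ty_j$.
\end{notation}

\begin{lemma}\label{lem:free}
The $\Lambda$-module $T$ is free, with basis the monomials in the $\delta^my_j$ all of whose exponents are less than $p$.
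The sequences $x_1^q,\dots,x_N^q$ and $g_1,\dots,g_c$ are regular in $T$.
\end{lemma}

\begin{proof}
Modulo the $\delta$-ideal $([t])$, each $g_j$ has the form $f-py$.
We compute $\delta^m(f-py)$ in the free $\delta$-ring $\mathbb Z_p\{f,y\}$.
Give $\delta^iy$ weight $p^i$ and $\delta^if$ weight zero.
Then $\delta^m(f-py)$ has weight at most $p^m$, and its part of weight $p^m$ is $\delta^m(-py)$.
For $m\ge1$ it follows that
\[
\delta^m(f-py)=a_m\,\delta^my+b_m(\delta^{m-1}y)^p+Q_m,
\]
where $a_m,b_m\in\mathbb Z_p$, and $Q_m$ involves no $\delta^iy$ with $i\ge m$ and has degree less than $p$ in $\delta^{m-1}y$.
We have $a_1=-p$ and $b_1=\delta(-p)$.
Applying $\delta$ once more gives $a_{m+1}=a_m$ and $b_{m+1}=\delta(a_m)+p^{p-1}b_m$.
Hence $a_m\equiv0$ and $b_m\equiv-1$ modulo $p$.

Modulo $t$, the relations defining $T$ therefore form, up to sign, a triangular system of monic polynomials of degree $p$.
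Each initial segment of this system is a regular sequence whose quotient is free over $\Lambda/t$, and $T/t$ has the stated basis.
Since $t$ is nilpotent in $\Lambda$, the local criterion of flatness and a passage to the colimit show that $T$ is flat over $\Lambda$, and that the basis lifts.

In particular $T$ is faithfully flat over $k[x_1,\dots,x_N]$, which gives the first regular sequence.
The second reduces modulo $t$ to $f_1,\dots,f_c$, which is regular on $T/t$ with successive quotients flat over $\sO_C^\flat/t$.
It is therefore regular on $T$.
\end{proof}

\begin{proposition}\label{prop:Fedder}
If $t^a(g_1\cdots g_c)^{q-1}\notin(x_1^q,\dots,x_N^q)T$, then $t^aF^r(\eta)\ne0$ in $H_r$.
\end{proposition}

\begin{proof}
For a nonempty subset $I\subset\{1,\dots,N\}$ put $x_I=\prod_{i\in I}x_i$, and let $S_I$ be the $p$-adic completion of $P[1/x_I]/(\xi,f_1,\dots,f_c)$.
This is the quotient of a perfectoid $\sO_C$-algebra by a sequence that is regular modulo $p$.
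The map $R[1/x_I]\to S_I$ makes it an object of $\sS$ over $D_+(x_I)\subset X$.
The pullbacks of $\omega$ to the $S_I$ are compatibly trivialized, because $\omega$ is trivial on the punctured cone $\Spec R\setminus V(x)$.

The prism $\Delta_{S_I}$ is the prismatic envelope obtained by adjoining the elements $f_j/\xi$ to $P[1/x_I]$ as a $\delta$-ring and completing \cite[Proposition~3.13 and Example~7.9]{BS}.
Writing $D=T/(g_1,\dots,g_c)$, we get $\sL_r(S_I)=D[1/x_I]$, compatibly as $I$ varies.
Evaluation on the $S_I$ thus gives an $\sO_C^\flat$-linear map
\[
H_r\to H^{n+1}_{(x)}(D).
\]
By the definition of $F$, this map sends $F^r(\eta)$ to the image of $\eta$ under the ring map $R/p\to D$ induced by the $q$-th power map $k[x]\to T$.
The latter sends $f_j$ to $f_j^q=g_j^q$.
By \eqref{eq:koszul}, the image of $t^aF^r(\eta)$ is
\[
\left[\frac{t^a(g_1\cdots g_c)^{q-1}}{x_1^q\cdots x_N^q}\right]\in H^{n+1}_{(x)}(D)\subset H^N_{(x)}(T),
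\]
which is nonzero by assumption.
\end{proof}

\begin{corollary}\label{cor:two}
In Notation~\ref{nota:ci}, let $p=2$ and let $0\le a<1$.
\begin{enumerate}
\item If $c=1$, or if $c=2$ and $f_2\notin(2,x_1^2,\dots,x_N^2)$, then $t^aF(\eta)\ne0$.
\item Suppose that $c=1$ and that $\delta(f_1)$ modulo $2$ contains a monomial with all exponents at most $3$ and at least one exponent odd. Then $t^aF^2(\eta)\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Proposition~\ref{prop:Fedder}, testing membership in $(x_1^q,\dots,x_N^q)T$ on coefficients in the basis of Lemma~\ref{lem:free}.

(1) Here $q=2$.
The coefficient of $y_1$ in $t^ag_1\cdots g_c$ is $t^{1+a}$ if $c=1$, and $t^{1+a}f_2$ if $c=2$.
It does not lie in $(x_1^2,\dots,x_N^2)\Lambda$, since $1+a<2$.

(2) Here $q=4$, and we drop the index $1$.
Let $\phi$ be the Frobenius lift of $P\{y\}$.
From $\xi=2-[t]$ we get $(\phi(\xi)+\xi^2)/2=3-2[t]$, and hence
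\[
\delta g=\frac{\phi(g)-g^2}{2}=\delta f-\phi(\xi)\,\delta y+\xi fy-(3-2[t])y^2.
\]
So $y^2=\delta f+tfy+t^2\delta y$ in $T$.
Using $t^4=0$, we find $g^2=f^2+t^2\delta f+t^3fy$ and
\[
g^3=\bigl(f^3+t^2f\,\delta f\bigr)+\bigl(tf^2+t^3f^2+t^3\delta f\bigr)y.
\]
The given monomial does not occur in $f^2$ modulo $2$, as it has an odd exponent.
It therefore occurs in the $y$-coefficient of $t^ag^3$ with coefficient a unit multiple of $t^{3+a}\ne0$.
Since its exponents are at most $3$, we conclude that $t^ag^3\notin(x_1^4,\dots,x_N^4)T$.
\end{proof}

\section{Finite covers of Fano hypersurfaces}\label{sec:hyp}
We now make the class $\eta$ divisible on explicit finite covers.

\begin{lemma}\label{lem:obstruction}
Suppose that $Y\to X$ is finite and surjective, and that the image of $\eta$ in $H^n(Y,\omega)$ is divisible by $\pi$.
Then $X$ is not globally $+$-regular.
\end{lemma}

\begin{proof}
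We may replace $Y$ by the normalization of an irreducible component dominating $X$.
A retraction onto $\sO_X$ would give $\eta\in\pi H^n(X,\omega)$, which is false.
\end{proof}

\begin{proposition}\label{prop:divisible}
Let $X\subset\PP^{n+1}_W$ be a smooth Fano hypersurface with equation $f$.
Suppose that $f^{p-s}\in(p,x_0^p,\dots,x_{n+1}^p)$ for some $1\le s\le p-1$.
Let $V'$ be a DVR finite over $W$ that contains an element $\varpi$ with $\varpi^p=p$.
Then there is a finite surjection $Y\to X_{V'}$ such that the image of $\eta$ in $H^n(Y,\omega)$ is divisible by $\varpi^s$.
\end{proposition}

\begin{proof}
Introduce variables $z_i$ with $z_i^p=x_i$.
Let $g\in W[z]$ be obtained from $f$ by substituting $z_i$ for $x_i$ and applying the inverse of the Frobenius of $W$ to the coefficients.
Then $g^p=f+ph$ for some homogeneous $h\in W[z]$, and $g^{p-s}\in(p,x_0,\dots,x_{n+1})$.
Set
\[
T=V'[z][y]/(y^p-h),\qquad R'=T/(g-\varpi y),
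\]
graded by $\deg z_i=1$ and $\deg y=\deg g$.
In $T$ we have
\[
f=g^p-(\varpi y)^p=(g-\varpi y)u,\qquad u=\sum_{i=0}^{p-1}g^{p-1-i}(\varpi y)^i.
\]
Thus $R'$ is a finite algebra over $V'[x]/(f)$.
Since $R'[1/p]=V'[1/p][z]/(f)$, the finite morphism $Y=\Proj R'\to X_{V'}$ is surjective.

The terms of $u$ with $i<s$ are divisible by $g^{p-s}$, and the others by $\varpi^s$.
Hence $u\in(\varpi^s,x_0,\dots,x_{n+1})T$.
The ring $T$ is free over $V'[z]$, so $x_0,\dots,x_{n+1}$ is a regular sequence in $T/\varpi^s$.
The element $g-\varpi y$ is a nonzerodivisor on $T/\varpi$, and therefore on $T/\varpi^s$; for the same reason $R'$ is $\varpi$-torsion free.
By \eqref{eq:koszul}, the class $\eta=[1/(x_0\cdots x_{n+1})]$ maps to
\[
\left[\frac{u}{x_0\cdots x_{n+1}}\right]=0\quad\text{in } H^{n+1}_{(x)}(R'/\varpi^s).
\]
Its image in $H^{n+1}_{(x)}(R')$ is therefore divisible by $\varpi^s$.
The graded piece containing this image is $H^n(Y,\omega)$.
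\end{proof}

\begin{corollary}\label{cor:ramified-example}
The hypersurface $X=\bigl(\sum_{i=0}^{p+1}x_i^{p+1}=0\bigr)\subset\PP^{p+1}_V$ is globally $+$-regular if and only if $e=1$.
\end{corollary}

\begin{proof}
Here $n=p$.
Condition \eqref{eq:AN} holds by \cite[Corollaire~2.8]{DI}, so Theorem~\ref{main:ramified} applies when $e=1$.
If $e\ge2$, use Proposition~\ref{prop:divisible} with $s=p-1$ and $V'\supset V$.
Since $(p-1)/p\ge1/e$, the element $\varpi^{p-1}$ is divisible by $\pi$, and Lemma~\ref{lem:obstruction} applies.
\end{proof}

\begin{lemma}\label{lem:Fermat}
Let $n\ge\min\{2p,\,p+2\sqrt p\}$ be an integer.
There is an integer $d$ prime to $p$ such that $2\le d\le p+1$, $\,p+d-1\le n$, and
\[
(x_0^d+\dots+x_d^d)^{p-1}\in(x_0^p,\dots,x_d^p).
\]
\end{lemma}

\begin{proof}
The containment holds whenever $(d+1)\lfloor(p-1)/d\rfloor<p-1$.
If $p\le5$, then $n\ge2p$, and we take $d=p+1$.

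Let $p\ge7$.
Put $m=\lceil\sqrt p/2\rceil\ge2$ and $d=\lceil p/m\rceil$.
Then $2\le d<p$ and $d-1<p/m\le2\sqrt p$, so $p+d-1\le n$.
We have $p>2m^2-m$: this is clear for $m=2$, and for $m\ge3$ it follows from $p>4(m-1)^2$.
Hence $d>2m-1$.
As $p\le md\le p+m-1$, we obtain
\[
(d+1)\lfloor(p-1)/d\rfloor\le(d+1)(m-1)\le p+2m-2-d<p-1.\qedhere
\]
\end{proof}

\section{Smooth Fano schemes over the Witt vectors}\label{sec:main}
From now on $V=W$.

\subsection{Threefolds in residue characteristic two}
In this subsection $n=3$ and $p=2$.
We write $Z=X_k$ and $\sO_Z(1)=\omega_Z^{-1}$.
Let $Z^\circ\to Z$ be the associated $\mathbb G_m$-torsor, that is, the punctured anticanonical cone.

\begin{lemma}\label{lem:degree}
Suppose that $Z^\circ$ is equivariantly embedded as a closed subscheme of $\mathbb A^N_k\setminus\{0\}$, with coordinates of weights $1\le w_i\le d$, and that it is cut out by homogeneous equations of degrees $d_j\le d$.
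Then $\ell(m)\le1$ for all $m\ge d$.
Consequently $\gamma_r<1$ whenever $2^{r+1}\ge d$.
\end{lemma}

\begin{proof}
The tangent and normal bundles of $Z^\circ$ descend to vector bundles $\mathcal E$ and $\mathcal M$ on $Z$.
They fit into exact sequences
\[
0\to\sO_Z\to\mathcal E\to T_Z\to0,\qquad
0\to\mathcal E\to\bigoplus_i\sO_Z(w_i)\to\mathcal M\to0,
\]
and the equations give an injection $\mathcal M\subset\bigoplus_j\sO_Z(d_j)$.
Let $a>d$.
Then $H^0(Z,\mathcal M(-a))=0$.
Kodaira vanishing, which is part of Theorem~\ref{thm:threefolds}(1), now gives $H^i(Z,\mathcal E(-a))=0$ for $i\le1$, and then $H^i(Z,T_Z(-a))=0$ for $i\le1$.
Since $\Omega_Z^2\otimes\omega^m\simeq T_Z(-m-1)$ and $H^0(Z,\Omega_Z^3\otimes\omega^m)=0$, we have $\ell(m)\le1$ for $m\ge d$.
If $2^{r+1}\ge d$, then $\gamma_r$ is at most a partial sum of $\sum_{i\ge1}2^{-i}$.
\end{proof}

\begin{lemma}\label{lem:presentation}
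Suppose that $Z$ has Picard number one and index one.
Then either $Z$ is an anticanonically embedded intersection of quadrics, or $X$ is as in Notation~\ref{nota:ci} with one of the following sets of degrees.
\[
\begin{array}{c|c|c}
\text{Case}&\text{degrees of the }x_i&\text{degrees of the }f_j\\\hline
\mathrm{(a)}&1,1,1,1,1&4\\
\mathrm{(b)}&1,1,1,1,1,1&3,2\\
\mathrm{(c)}&1,1,1,1,1,2&4,2\\
\mathrm{(d)}&1,1,1,1,3&6
\end{array}
\]
In cases \textup{(b)} and \textup{(c)}, the reduction of $f_2$ is an irreducible quadratic form in the variables of degree one.
In case \textup{(d)}, writing $w$ for the variable of degree three, we may take $f_1=w^2+hw+b$, where $h,b\in W[x_1,\dots,x_4]$ have degrees $3$ and $6$, and $h\not\equiv0\pmod2$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:threefolds}(1) and Serre duality, $H^i(Z,\sO_Z(m))=0$ for $i>0$ and $m\ge0$.
So the anticanonical ring of $X$ is a flat lift of that of $Z$, and a complete intersection presentation of the latter lifts by the graded Nakayama lemma.
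It suffices to find the presentations for $Z$.
We use Theorem~\ref{thm:threefolds}(3).

Suppose that $-K_Z$ is very ample.
We may assume that $g\le4$.
Then either $g=3$ and $Z$ is a quartic in $\PP^4$, which is case (a), or $g=4$ and $Z$ has degree $6$ in $\PP^5$.
In the latter case Riemann--Roch gives $h^0(\sO_Z(2))=20$ and $h^0(\sO_Z(3))=49$.
Hence $Z$ lies on a quadric, which is irreducible because $Z$ is nondegenerate, and on a cubic not containing this quadric.
Comparing degrees shows that $Z$ is their complete intersection.
This is case (b).

Otherwise there is a double cover $\nu\colon Z\to Q$, where $Q$ is a smooth quadric in $\PP^4$ or $Q=\PP^3$.
By duality, $\nu_*\sO_Z/\sO_Q\simeq\sO_Q(-m)$ with $m=2$ or $m=3$, respectively.
The extension splits because $H^1(Q,\sO_Q(m))=0$.
The anticanonical ring of $Z$ is thus obtained from the homogeneous coordinate ring of $Q$ by adjoining an element $w$ of degree $m$ with one relation $w^2+hw+b=0$.
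This gives (c) and (d).

Finally, suppose that $h=0$ over $k$ in case (d).
Then $Z$ is singular above each zero of $db\in H^0(\PP^3,\Omega^1_{\PP^3}(6))$.
Such a zero exists because $c_3(\Omega^1_{\PP^3}(6))=104\ne0$, contradicting the smoothness of $Z$.
\end{proof}

\begin{theorem}\label{thm:char-two}
If $p=2$, then every smooth Fano scheme of dimension three over $W$ is globally $+$-regular.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:threefolds}(2) and Theorem~\ref{thm:Onuki}, we may assume that $Z$ has Picard number one and index one.
If $Z$ is an anticanonically embedded intersection of quadrics, then $\gamma_0<1$ by Lemma~\ref{lem:degree} with $d=2$.
Condition \eqref{eq:AN} holds by Theorem~\ref{thm:threefolds}(1), so Corollary~\ref{cor:criterion} applies.

There remain the four cases of Lemma~\ref{lem:presentation}.
Since $e=1$, Theorem~\ref{thm:descent} reduces us to finding $r$ with $t^{\gamma_r}F^r(\eta)\ne0$.

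In cases (a), (b) and (c), Lemma~\ref{lem:degree} with $d=4$ gives $\gamma_1<1$.
A quadratic form over $k$ that lies in the ideal generated by the squares of the variables is itself a square.
So $f_2\notin(2,x_1^2,\dots,x_N^2)$ in cases (b) and (c).
Corollary~\ref{cor:two}(1) now gives $t^{\gamma_1}F(\eta)\ne0$.

In case (d), Lemma~\ref{lem:degree} with $d=6$ gives $\gamma_2<1$.
The polynomial $\phi(f_1)$ involves only even powers of $w$, so the coefficient of $w^3$ in $\delta(f_1)=(\phi(f_1)-f_1^2)/2$ is $-h$.
As $h$ is a nonzero cubic form modulo $2$, Corollary~\ref{cor:two}(2) gives $t^{\gamma_2}F^2(\eta)\ne0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{main:regular} and~\ref{main:examples}}
\begin{proof}[Proof of Theorem~\ref{main:regular}]
Suppose that $n\le p$.
Since $X_k$ lifts to $W_2(k)$, we have $H^i(X_k,\Omega^j\otimes\omega)=0$ for $i+j<\min\{n,p\}=n$ by \cite[Corollaire~2.8]{DI}.
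So Theorem~\ref{main:ramified} applies with $e=1$.
The only other case is $(n,p)=(3,2)$, which is Theorem~\ref{thm:char-two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:examples}]
Choose $d$ as in Lemma~\ref{lem:Fermat}.
Let $X_1\subset\PP^{p+1}_W$ and $X_2\subset\PP^d_W$ be the Fermat hypersurfaces of degrees $p+1$ and $d$.
They are smooth Fano schemes of dimensions $p$ and $d-1\le p$, and they are globally $+$-regular by Theorem~\ref{main:regular}.
Projective spaces over $W$ are globally $+$-regular by Theorem~\ref{thm:Onuki}.
Put
\[
X=X_1\times_WX_2\times_W\PP^m_W,\qquad m=n-p-d+1\ge0.
\]
By the K\"unneth formula, we may take $\eta$ to be the external product of the generators for the factors.

Let $V'=W[\varpi]$ with $\varpi^p=p$.
Proposition~\ref{prop:divisible} applies to $X_1$ with $s=p-1$ and to $X_2$ with $s=1$, giving finite covers $Y_1$ and $Y_2$.
The morphism
\[
Y=Y_1\times_{V'}Y_2\times_{V'}\PP^m_{V'}\longrightarrow X
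\]
is finite and surjective.
The cup product is $V'$-bilinear, so the image of $\eta$ in $H^n(Y,\omega)$ is divisible by $\varpi^{p-1}\cdot\varpi=p$.
By Lemma~\ref{lem:obstruction}, $X$ is not globally $+$-regular.
\end{proof}

\end{document}
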